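\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\ess}{\mathrm{ess}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fourth Moments and Borg-Type Theorems]{Fourth Moments and Borg-Type
Theorems \\ for Matrix-Valued Jacobi and Dirac \\ Difference Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Clark, Gesztesy, and Renger that a
reflectionless matrix-valued Jacobi operator $H=AS^++A^-S^-+B$ with spectrum
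$[E_-,E_+]$ has coefficients $A=\frac14(E_+-E_-)I_m$ and
$B=\frac12(E_-+E_+)I_m$. Their Borg-type theorem for supersymmetric Dirac
difference operators is recovered as a consequence.

The hypotheses determine the diagonal Green's matrix of $H$, and hence the
diagonal blocks of all powers of $H$. The blocks of $H$, $H^2$, and $H^4$ then
force a sum of two squares to vanish. The proof needs neither
Weyl--Titchmarsh theory nor any commutativity of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A Borg-type theorem states that, within a suitable class of operators, a
spectrum without gaps forces the coefficients to be constant. For Jacobi
operators with matrix-valued coefficients such a theorem was found by Clark,
Gesztesy, and Renger \cite{CGR05}. The purpose of this note is to prove it, in
full generality, by an elementary argument.

We consider Jacobi operators in $\ell^2(\bbZ)^m$, $m\in\bbN$, given by
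\begin{equation}\label{1.1}
H=AS^++A^-S^-+B,
\end{equation}
where $S^\pm f=f^\pm=f(\,\cdot\,\pm1)$, and $A$, $B$ are bounded sequences of
$m\times m$ matrices with $A(k)>0$ and $B(k)=B(k)^*$. We also consider the
Dirac difference operators
\begin{equation}\label{1.2}
D=\begin{pmatrix}0&\rho S^++\chi^*\\ \rho^-S^-+\chi&0\end{pmatrix}
\end{equation}
in $\ell^2(\bbZ)^m\oplus\ell^2(\bbZ)^m$, under conditions on $\rho$ and $\chi$
listed in Section \ref{s5}. The spectrum and the essential spectrum are
written $\sigma(\cdot)$ and $\sigma_{\ess}(\cdot)$.

The subject begins with Borg \cite{Bo46}, who showed that a real periodic
Schr\"odinger potential whose spectrum is a half-line is constant. The
discrete counterpart is due to Flaschka.

\begin{theorem}[\cite{Fl75}]\label{t1.1}
If $m=1$, the sequences $A$ and $B$ are periodic, and $\sigma(H)=[E_-,E_+]$,
then $A\equiv(E_+-E_-)/4$ and $B\equiv(E_-+E_+)/2$.
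\end{theorem}

Periodicity can be weakened to the requirement that the operator be
reflectionless (see Definition \ref{d4.1}). This was done for scalar Jacobi
operators by Teschl \cite[Corollary 6.3]{Te98}, for matrix-valued
Schr\"odinger operators in \cite{CGHL00}, and for matrix-valued Jacobi
operators in \cite[Theorem 4.7]{CGR05}. The last of these is the theorem we
reprove. Two later papers treat special cases by other means. Korotyaev and
Kutsenko \cite{KK09} handle periodic matrix-valued coefficients through
Floquet theory and an extremal property of Chebyshev polynomials. Remling
\cite{Re11} obtains a stronger uniqueness theorem for $m=1$ from the
parametrization of reflectionless operators by half-line spectral measures.

In \cite{CGR05}, two trace formulas yield $B(k)$ and the sum
$A(k-1)^2+A(k)^2$. This leaves open the possibility that $A$ has period two,
and most of the proof is spent on excluding it. The matrices $A(k)$ are
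diagonalized simultaneously, the two half-lattice Weyl--Titchmarsh matrices
are shown to continue each other analytically across $(E_-,E_+)$, and their
measures are shown to be absolutely continuous and equal. We replace all of
this by one identity. When $[E_-,E_+]=[-2,2]$, the information from the two
trace formulas implies
\begin{equation}\label{1.3}
H^4(k,k)=6I_m-\big(A(k)^2-I_m\big)^2-\big(A(k-1)^2-I_m\big)^2,
\end{equation}
while the diagonal Green's matrix gives $H^4(k,k)=6I_m$.

Two ingredients are borrowed. The determination of the diagonal Green's matrix
from the boundary values of its logarithm is in \cite{CGR05}, where it is done
with the exponential Herglotz representation, following \cite{GS96} and
\cite{CGHL00}; we give a direct proof. The idea of reading scalar Jacobi
coefficients off the moments of orders one, two, and four appears in Simon's
work \cite{Si04} on weak limits for orthogonal polynomials (see also
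\cite[Sect.\ 4]{BRZ09}). Our contribution is to observe that these moments
settle the reflectionless problem, and that \eqref{1.3} does so for
noncommuting coefficients. No result of the papers just mentioned is assumed.

Section \ref{s2} introduces the diagonal Green's matrix and its logarithm,
and Section \ref{s3} computes the required terms of its expansion at
infinity. The Borg-type theorem for $H$ is proved in Section \ref{s4}. In
Section \ref{s5} we deduce the theorem for $D$, \cite[Theorem 5.8]{CGR05}.

\section{Green's Matrices for Matrix-Valued Jacobi Operators}\label{s2}

The following assumptions make $H$ in \eqref{1.1} bounded and self-adjoint.

\begin{hypothesis}\label{h2.1}
$A=\{A(k)\}_{k\in\bbZ}$ and $B=\{B(k)\}_{k\in\bbZ}$ are bounded sequences in
$\bbC^{m\times m}$ with $A(k)>0$ and $B(k)=B(k)^*$ for every $k\in\bbZ$.
\end{hypothesis}

Write $\bbC_+$ for the open upper half-plane and $\Im T=(T-T^*)/(2i)$. Let
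$\ln$ be the branch of the logarithm with argument in $(-\pi/2,3\pi/2)$. By
the holomorphic functional calculus, $T\mapsto\ln T$ is analytic near every
invertible matrix with spectrum in $\overline{\bbC_+}$. The next fact is
standard (cf.\ \cite{GT00}).

\begin{lemma}\label{l2.2}
If $\Im T>0$, then $\sigma(T)\subset\bbC_+$ and $0\le\Im(\ln T)\le\pi I_m$.
\end{lemma}
\begin{proof}
The first claim follows by testing $\Im T$ on eigenvectors of $T$. Since
$\Im(-X^{-1})=X^{-1}(\Im X)(X^{-1})^*$, the integrand in
\[
\ln T=\int_0^\infty dt\,\big[(1+t)^{-1}I_m-(T+tI_m)^{-1}\big]
\]
has positive imaginary part, so $\Im(\ln T)\ge0$. The same applies to
$-T^{-1}$, and $\ln(-T^{-1})=i\pi I_m-\ln T$ gives the upper bound.
\end{proof}

Let $\delta_k\colon\bbC^m\to\ell^2(\bbZ)^m$ be the isometry that places a
vector at the site $k$. The diagonal Green's matrix of $H$ is
\begin{equation}\label{2.1}
g(z,k)=\delta_k^*(H-z)^{-1}\delta_k,\quad z\in\bbC\setminus\sigma(H),\;
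k\in\bbZ.
\end{equation}
It satisfies $\Im g(z,k)>0$ for $z\in\bbC_+$. For $\lambda\in\bbR$ we put
\begin{equation}\label{2.2}
\Xi(\lambda,k)=\frac1\pi\lim_{\varepsilon\downarrow0}
\Im\big(\ln g(\lambda+i\varepsilon,k)\big)
\end{equation}
whenever the limit exists. Since $g(\lambda,k)$ is positive definite to the
left of $\sigma(H)$ and negative definite to the right of it,
\begin{equation}\label{2.3}
\Xi(\lambda,k)=0\ \text{ for }\lambda<\min\sigma(H),\qquad
\Xi(\lambda,k)=I_m\ \text{ for }\lambda>\max\sigma(H).
\end{equation}

\section{Asymptotic Expansion of the Diagonal Green's Matrix}\label{s3}

For $|z|>\|H\|$ the Neumann series reads
\begin{equation}\label{3.1}
g(z,k)=-\sum_{n=0}^\infty\mu_n(k)z^{-n-1},\qquad
\mu_n(k)=H^n(k,k)=\delta_k^*H^n\delta_k.
\end{equation}
We need three of the moments $\mu_n(k)$. From
$H\delta_k=\delta_{k+1}A(k)+\delta_kB(k)+\delta_{k-1}A(k-1)$ we get
\begin{equation}\label{3.2}
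\mu_1(k)=B(k),\qquad \mu_2(k)=A(k)^2+B(k)^2+A(k-1)^2.
\end{equation}
If $B=0$, a second application of $H$ gives
\[
H^2\delta_k=\delta_{k+2}A(k+1)A(k)+\delta_k\mu_2(k)+\delta_{k-2}A(k-2)A(k-1).
\]
Since $\mu_4(k)=(H^2\delta_k)^*(H^2\delta_k)$, in this case
\begin{equation}\label{3.3}
\mu_4(k)=A(k)A(k+1)^2A(k)+\mu_2(k)^2+A(k-1)A(k-2)^2A(k-1).
\end{equation}

\section{The Borg-Type Theorem for Matrix-Valued Jacobi Operators}\label{s4}

We use the same notion of a reflectionless operator as \cite{CGR05}.

\begin{definition}\label{d4.1}
$H$ is \emph{reflectionless} if, for each $k\in\bbZ$, one has
$\Xi(\lambda,k)=\frac12I_m$ for a.e.\ $\lambda\in\sigma_{\ess}(H)$.
\end{definition}

\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h2.1} and let $E_-<E_+$. Suppose that $H$ is
reflectionless with $\sigma(H)=[E_-,E_+]$, or merely that
\begin{equation}\label{4.1}
\sigma(H)\subseteq[E_-,E_+],\qquad \Xi(\,\cdot\,,k)=\tfrac12I_m\
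\text{ a.e.\ on }[E_-,E_+],\quad k\in\bbZ.
\end{equation}
Then
\begin{equation}\label{4.2}
A(k)=\tfrac14(E_+-E_-)I_m,\qquad B(k)=\tfrac12(E_-+E_+)I_m,\quad k\in\bbZ.
\end{equation}
\end{theorem}
\begin{proof}
If $\sigma(H)=[E_-,E_+]$, then $\sigma_{\ess}(H)=[E_-,E_+]$, so \eqref{4.1}
holds under either assumption. Replacing $H$ by $(H-\beta)/\alpha$, with
$\alpha>0$ and $\beta\in\bbR$, replaces $g(z,k)$ by
$\alpha g(\alpha z+\beta,k)$ and $\Xi(\lambda,k)$ by
$\Xi(\alpha\lambda+\beta,k)$. We may therefore assume $[E_-,E_+]=[-2,2]$, and
must show that $A(k)=I_m$ and $B(k)=0$.

First we identify $g(z,k)$. With principal square roots, let
\[
g_0(z)=-(z-2)^{-1/2}(z+2)^{-1/2},\quad z\in\bbC_+.
\]
Its argument $\pi-\frac12[\arg(z-2)+\arg(z+2)]$ lies in $(0,\pi)$ and has the
boundary values $0$, $\pi/2$, $\pi$ on $(-\infty,-2)$, $(-2,2)$,
$(2,\infty)$, respectively. Fix $k$ and set
\[
L(z)=\ln g(z,k)-(\ln g_0(z))I_m,\quad z\in\bbC_+.
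\]
The harmonic function $\Im L$ is bounded by Lemma \ref{l2.2}, and its vertical
boundary values vanish a.e.\ by \eqref{2.3} and \eqref{4.1}. A bounded
harmonic function on $\bbC_+$ is the Poisson integral of its boundary values,
so $\Im L=0$. Being analytic, $L$ is constant. Thus $g(z,k)=g_0(z)e^L$, and
letting $z\to\infty$ shows that $e^L=I_m$. Consequently, for large $|z|$,
\[
-zg(z,k)=(1-4z^{-2})^{-1/2}I_m=(1+2z^{-2}+6z^{-4}+\cdots)I_m,
\]
and comparison with \eqref{3.1} gives
\begin{equation}\label{4.3}
\mu_1(k)=0,\qquad\mu_2(k)=2I_m,\qquad\mu_4(k)=6I_m,\quad k\in\bbZ.
\end{equation}

Now \eqref{3.2} shows that $B(k)=0$ and $A(k)^2+A(k-1)^2=2I_m$ for all $k$.
Substituting $A(k+1)^2=2I_m-A(k)^2$ and $A(k-2)^2=2I_m-A(k-1)^2$ into
\eqref{3.3}, we find
\begin{align*}
6I_m&=\big[2A(k)^2-A(k)^4\big]+4I_m+\big[2A(k-1)^2-A(k-1)^4\big]\\
&=6I_m-\big(A(k)^2-I_m\big)^2-\big(A(k-1)^2-I_m\big)^2.
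\end{align*}
Both squares are nonnegative, so both vanish. Hence $A(k)^2=I_m$, and $A(k)>0$
gives $A(k)=I_m$.
\end{proof}

\begin{remark}\label{r4.3}
The proof is local. To obtain \eqref{4.2} at a site $k$, it uses the condition
on $\Xi$ only at the sites $k-1$, $k$, and $k+1$.
\end{remark}

\begin{remark}\label{r4.4}
Moments of order less than four would not suffice, even together with the
spectrum. Take $m=2$, $B=0$, and $A(k)=\diag(1,a(k))$, where $a(k)^2$
alternates between $1/2$ and $3/2$. The second scalar summand of $H$ has norm
at most $(1/2)^{1/2}+(3/2)^{1/2}<2$, so $\sigma(H)=[-2,2]$. Moreover,
$\mu_1(k)=\mu_3(k)=0$ and $\mu_2(k)=2I_2$ for all $k$, exactly as for
$A=I_2$, $B=0$.
\end{remark}

\section{The Borg-Type Theorem for Supersymmetric Dirac \\ Difference
Operators}\label{s5}

For completeness we derive the result for $D$. The reduction to a pair of
Jacobi operators is that of \cite[Sect.\ 5]{CGR05}; we shorten it by working
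with the resolvent of $D$.

\begin{hypothesis}\label{h5.1}
$\rho$ and $\chi$ are bounded sequences in $\bbC^{m\times m}$ such that, for
every $k\in\bbZ$, the matrix $\rho(k)$ is diagonal and positive definite,
$\rho(k)\chi(k+1)>0$, and $\chi(k)\rho(k)>0$.
\end{hypothesis}

Squaring \eqref{1.2} gives $D^2=H_1\oplus H_2$, where $H_1$ and $H_2$ are
Jacobi operators satisfying Hypothesis \ref{h2.1}, with coefficients
\begin{equation}\label{5.1}
A_1=\rho\chi^+,\quad B_1=\rho^2+\chi^*\chi,\qquad
A_2=\chi\rho,\quad B_2=(\rho^-)^2+\chi\chi^*.
\end{equation}
Let $g_1$, $g_2$ be their diagonal Green's matrices. The Weyl--Titchmarsh
matrix of $D$ is
\begin{equation}\label{5.2}
M^D(z,k)=V_k^*(D-z)^{-1}V_k
+\frac12\begin{pmatrix}0&I_m\\I_m&0\end{pmatrix},\quad z\in\bbC_+,
\end{equation}
where $V_k=\diag\big(\delta_k\rho(k)^{1/2},-\delta_{k+1}\rho(k)^{1/2}\big)$.
It satisfies $\Im M^D(z,k)>0$. Since $(D-z)^{-1}=(D+z)(D^2-z^2)^{-1}$, its two
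diagonal blocks are
\begin{equation}\label{5.3}
z\rho(k)^{1/2}g_1(z^2,k)\rho(k)^{1/2},\qquad
z\rho(k)^{1/2}g_2(z^2,k+1)\rho(k)^{1/2}.
\end{equation}

\begin{remark}\label{r5.2}
We check that \eqref{5.2} agrees with the definition in \cite{CGR05}, writing
$\rho=\rho(k)$. There the solutions of $Du=zu$ that are square summable near
$\pm\infty$ define matrices $M_\pm$ by
$-\rho^{1/2}u_2(k+1)=M_\pm\rho^{1/2}u_1(k)$. With $W=(M_--M_+)^{-1}$, one
then sets
\begin{equation}\label{5.4}
M^D=\begin{pmatrix}W&\frac12W(M_-+M_+)\\[2pt]
\frac12(M_-+M_+)W&M_-WM_+\end{pmatrix}.
\end{equation}
Let $u=(D-z)^{-1}V_k(v_1,v_2)$ and $(x,y)=V_k^*u$. Subtracting
$\rho^{-1/2}v_1$ from $u_2(k+1)$ turns $u$ into a solution of the homogeneous
equation on the left half-lattice. Adding $\rho^{-1/2}v_2$ to $u_1(k)$ instead
does the same on the right half-lattice. Hence $y+v_1=M_-x$ and
$y=M_+(x+v_2)$, that is,
\[
x=Wv_1+WM_+v_2,\qquad y=M_+Wv_1+M_-WM_+v_2.
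\]
Adding $\frac12I_m$ to the off-diagonal blocks gives \eqref{5.4}.
\end{remark}

\begin{definition}\label{d5.3}
$D$ is \emph{reflectionless} if, for each $k\in\bbZ$,
\[
\frac1\pi\lim_{\varepsilon\downarrow0}
\Im\big(\ln M^D(\lambda+i\varepsilon,k)\big)=\frac12I_{2m}
\ \text{ for a.e.\ }\lambda\in\sigma_{\ess}(D).
\]
\end{definition}

\begin{theorem}\label{t5.4}
Assume Hypothesis \ref{h5.1} and let $0\le E_-<E_+$. If $D$ is reflectionless
and $\sigma(D)=\big[-E_+^{1/2},-E_-^{1/2}\big]\cup
\big[E_-^{1/2},E_+^{1/2}\big]$, then there is a matrix
$\eta=\diag(\eta_1,\dots,\eta_m)$ with $\eta_j\in\{1,-1\}$ such that
\begin{equation}\label{5.5}
\rho(k)=\tfrac12\big(E_+^{1/2}I_m-E_-^{1/2}\eta\big),\qquad
\chi(k)=\tfrac12\big(E_+^{1/2}I_m+E_-^{1/2}\eta\big),\quad k\in\bbZ.
\end{equation}
\end{theorem}
\begin{proof}
Both $M^D(\,\cdot\,,k)$ and $-M^D(\,\cdot\,,k)^{-1}$ are analytic with
positive imaginary part on $\bbC_+$. By Fatou's theorem, applied to their
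quadratic forms, both have finite nontangential limits a.e. Thus
$M^D(\lambda+i0,k)$ exists and is invertible for a.e.\ $\lambda$, and $\ln$ is
continuous at this matrix. For a.e.\ $\lambda\in\sigma(D)=\sigma_{\ess}(D)$ it
follows that $\ln M^D(\lambda+i0,k)=R+\frac{i\pi}2I_{2m}$ with $R=R^*$, that
is, $M^D(\lambda+i0,k)=ie^R$.

The diagonal blocks of $e^R$ are positive definite. Take $\lambda>0$ and
$z=(\lambda^2+i\varepsilon)^{1/2}$ in \eqref{5.3}, and note that $z\to\lambda$
nontangentially as $\varepsilon\downarrow0$. We conclude that, for $\ell=1,2$,
all $k$, and a.e.\ $t\in[E_-,E_+]$, the matrix $g_\ell(t+i0,k)$ is $i$ times a
positive definite matrix. Its logarithm therefore has imaginary part
$\frac\pi2I_m$. Since also $\sigma(H_\ell)\subseteq\sigma(D^2)=[E_-,E_+]$,
both $H_1$ and $H_2$ satisfy \eqref{4.1}. By Theorem \ref{t4.2} and
\eqref{5.1},
\[
\rho\chi^+=\chi\rho=\tfrac14(E_+-E_-)I_m,\qquad
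\rho^2+\chi^*\chi=\tfrac12(E_-+E_+)I_m.
\]
The first relation says that $\chi^+=\chi=\frac14(E_+-E_-)\rho^{-1}$, so
$\rho$ and $\chi$ are constant, diagonal, and positive definite. The two
relations together give $(\chi\pm\rho)^2=E_\pm I_m$, and \eqref{5.5} follows.
\end{proof}

\end{document}
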